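\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PM}{\mathrm{pm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Po}{\mathrm{Po}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Counting Deranged Matchings by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a perfect matching of $K_{r\times 2n/r}$, the balanced complete $r$-partite graph on $2n$ vertices. Spiro and Surya showed that the number of edges of $M$ in a uniformly random perfect matching of this graph is asymptotically Poisson with mean $\frac{r}{2r-2}$, settling a conjecture of Johnston, Kayll, and Palmer. We give a short elementary proof which treats bounded and unbounded $r$ together. It rests on one inequality, proved by induction, which compares the numbers of perfect matchings left after deleting different vertices of a complete multipartite graph. The same inequality shows that the error in total variation is $O(1/n)$, uniformly in $r$ and $M$.
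\end{abstract}

\section{Introduction}

Permutations without fixed points are called \textit{derangements}. They were first counted by de Montmort~\cite{Montmort}, and they make up a proportion $e^{-1}+o(1)$ of all permutations of $n$ letters.

This is a statement about matchings. Writing $\PM(G)$ for the number of perfect matchings of $G$, it says that $\PM(K_{n,n}-M)/\PM(K_{n,n})\to e^{-1}$ when $M$ is a perfect matching of $K_{n,n}$. For $K_{2n}$ the corresponding limit is $e^{-1/2}$, as was predicted by Brawner~\cite{Brawner} and shown by Margolius~\cite{Margolius}. These two graphs are the extreme cases of $K_{r\times 2n/r}$, the complete $r$-partite graph whose parts all have $2n/r$ vertices. Johnston, Kayll, and Palmer~\cite{JKP} conjectured that in general
\begin{equation}\label{eq:conj}
\frac{\PM(K_{r\times 2n/r}-M)}{\PM(K_{r\times 2n/r})}\sim e^{-r/(2r-2)},
\end{equation}
and they verified this for $r=3$ and for $r$ at least a fixed positive power of $n$.

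Spiro and Surya~\cite{SS} obtained \eqref{eq:conj} as a consequence of the following theorem, in which the left side of \eqref{eq:conj} appears as $\Pr(X=0)$. Here $\Po(\lambda)$ is a Poisson variable of mean $\lambda$, and $\TV(X,Y)=\frac12\sum_j|\Pr(X=j)-\Pr(Y=j)|$.

\begin{thm}[Spiro and Surya]\label{thm:main}
For each $n$, let $r=r(n)\ge 2$ be a divisor of $2n$ and let $M$ be any perfect matching of $K_{r\times 2n/r}$. Choose a perfect matching $R$ of $K_{r\times 2n/r}$ uniformly at random, and set $X=|M\cap R|$. Then, as $n\to\infty$,
\[\TV\left(X,\Po\left(\frac{r}{2r-2}\right)\right)\to 0.\]
\end{thm}

We know of two earlier proofs, and both estimate $\Pr(X=k)/\Pr(X=k-1)$ by switching. The proof in \cite{SS} handles fixed and growing $r$ separately. For fixed $r$ it shows that the number of edges of $R$ between any two parts is concentrated, and then transfers this information to $R$ conditioned on $X$. Granet and Joos~\cite{GJ} found a shorter proof, which moreover applies to all dense regular robust expanders. They switch along cycles of length about $2\log^2 n$, and they count these cycles using a regularization lemma for robust outexpanders and a mixing estimate for random walks.

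In this paper we prove Theorem~\ref{thm:main} without concentration, expansion, or mixing. The only result we quote is the method of moments. A further short calculation replaces even that, and gives a rate.

\begin{thm}\label{thm:rate}
The total variation distance in Theorem~\ref{thm:main} is $O(1/n)$, with an absolute implied constant.
\end{thm}

For comparison, no rate is stated in \cite{SS}, and the proof in \cite{GJ} gives $O(n^{-1/84})$ in its more general setting.

\textbf{Notation}. We write $H-u$ for the graph $H$ with the vertex $u$ deleted, and similarly for sets of vertices. For a matching $P$, we let $V(P)$ be the set of vertices it covers and $P(x)$ the partner of $x\in V(P)$. In Sections~\ref{sec:sketch} and~\ref{sec:proofs} we take $M,R,X$ as in Theorem~\ref{thm:main}, and we put
\[G=K_{r\times 2n/r},\qquad d=2n-\frac{2n}{r},\qquad \lambda=\frac nd=\frac{r}{2r-2}.\]
Thus $G$ is $d$-regular, $d\ge n$, and $\frac12<\lambda\le 1$.

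\section{Proof Sketch}\label{sec:sketch}

By the method of moments, it is enough to show that any $k$ given edges of $M$ all lie in $R$ with probability about $d^{-k}$. We reveal these edges one at a time. Conditioning on the earlier edges just deletes their ends, and what remains is still a complete multipartite graph. An end $x$ of the next edge has about $d$ possible partners, so we need these to be almost equally likely. In other words, if $H$ is the remaining graph with $x$ deleted, we need $\PM(H-u)\approx\PM(H-v)$ for any two possible partners $u,v$.

To compare these numbers, we sort the perfect matchings of $H-u$ by the partner of $v$, and those of $H-v$ by the partner of $u$. The common neighbors of $u$ and $v$ contribute equally to the two counts. What is left is a small error term together with the same comparison in $H-u-v$, so we can use induction.

The ingredients have precedents. Johnston, Kayll, and Palmer~\cite{JKP} treated $r=3$ by inclusion--exclusion over the events $S\sub R$ with $S\sub M$, whose probabilities have a product formula in that case. Our inequality stands in for that formula. Recursions which compare matching counts of vertex-deleted subgraphs are familiar from the work of Heilmann and Lieb~\cite{HL} and of Kahn and Kim~\cite{KK}. We bound the error term by moving an uncovered vertex, which is a step of the Markov chain studied by Broder~\cite{Broder} and by Jerrum and Sinclair~\cite{JS}.

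\section{Proof of Results}\label{sec:proofs}

We state the inequality and use it to estimate $\Pr(S\sub R)$ in Subsection~\ref{sec:ratio}, deduce the theorems in Subsection~\ref{sec:using}, and prove the inequality in Subsection~\ref{sec:induction}.

\subsection{Ratio Estimates}\label{sec:ratio}

\begin{prop}\label{prop:compare}
Let $H$ be a complete multipartite graph on $2h-1$ vertices. If $u$ and $v$ lie in parts of sizes $a$ and $b$ respectively, where $b\le a<h$, then
\[0\le \PM(H-u)-\PM(H-v)\le \frac{a-b}{h-a}\,\PM(H-v).\]
\end{prop}

Taking this for granted for now, we show that the edges of $M$ appear in $R$ almost independently.

\begin{lemma}\label{lem:contain}
If $S\sub M$ and $|S|=k\le n/4$, then
\[e^{-8k^2/n}\le d^k\Pr(S\sub R)\le e^{8k^2/n}.\]
\end{lemma}

\begin{proof}
Order the edges of $S$. Given $0\le j<k$, let $S_j$ consist of the first $j$ edges and let $xy$ be the next one. The graph $H=G-V(S_j)-x$ is complete multipartite on $2h-1$ vertices, where $h=n-j$. Let $N$ be the set of vertices of $H$ which are adjacent to $x$ in $G$, so that $d-2j\le |N|\le d$. Sorting the perfect matchings which contain $S_j$ by the partner of $x$ gives
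\begin{equation}\label{eq:step}
\Pr(xy\in R\mid S_j\sub R)=\frac{\PM(H-y)}{\sum_{z\in N}\PM(H-z)}.
\end{equation}
The numerator is positive because $S\sub M$.

Any two terms of the denominator are within a factor $1+12j/n$ of each other. Indeed, if $r=2$ then $N$ lies in one part, and the terms are equal. If $r\ge3$, note that each edge of $S_j$ has at most one end in any part, so the parts of $H$ which meet $N$ have sizes between $2n/r-j$ and $2n/r$. Proposition~\ref{prop:compare} therefore applies, with $a-b\le j$ and $h-a\ge n-n/4-2n/3=n/12$.

Since $d\ge n$ and $j\le n/4$, we have $d/(d-2j)\le 1+4j/n$, and hence
\[\frac{1}{1+12j/n}\le d\cdot\Pr(xy\in R\mid S_j\sub R)\le \left(1+\frac{12j}{n}\right)\left(1+\frac{4j}{n}\right).\]
Both bounds lie between $e^{-16j/n}$ and $e^{16j/n}$. Multiplying over $0\le j<k$ proves the lemma.
\end{proof}

\subsection{Using Ratio Estimates}\label{sec:using}

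We use the method of moments in its usual form \cite[Corollary~6.8]{JLR}: if each $X_n$ is a sum of indicator variables, $\mu$ is a constant, and $\E\binom{X_n}{k}\to\mu^k/k!$ for every fixed $k$, then $X_n$ converges in distribution to $\Po(\mu)$. Recall also that for integer-valued variables, convergence in distribution is equivalent to convergence in total variation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\lambda$ is bounded, it suffices to prove the theorem along every subsequence on which $\lambda$ tends to a limit $\mu$. For fixed $k$, Lemma~\ref{lem:contain} gives
\[\E\binom Xk=\sum_{S\sub M,\ |S|=k}\Pr(S\sub R)=(1+o(1))\binom nk d^{-k}\to\frac{\mu^k}{k!}.\]
Hence $X$ tends to $\Po(\mu)$ in total variation. So does $\Po(\lambda)$, and the triangle inequality finishes the proof.
\end{proof}

To obtain a rate we keep track of the errors. This is not needed for Theorem~\ref{thm:main}.

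\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\beta_k=\E\binom Xk$. The probability generating functions of $X$ and $\Po(\lambda)$ are $\sum_k\beta_k(z-1)^k$ and $\sum_k\frac{\lambda^k}{k!}(z-1)^k$. The absolute values of the coefficients of $(z-1)^k$ sum to $2^k$, so
\[2\,\TV(X,\Po(\lambda))\le\sum_{k\ge0}2^k\left|\beta_k-\frac{\lambda^k}{k!}\right|.\]
Let $K=\lfloor n/4\rfloor$. For $k\le K$ we have $e^{-k^2/n}\le \binom nk k!/n^k\le 1$, so Lemma~\ref{lem:contain} gives $\beta_k=e^{\theta_k}\lambda^k/k!$ with $|\theta_k|\le 9k^2/n\le 3k$. As $|e^\theta-1|\le|\theta|e^{|\theta|}$ and $\lambda\le1$, the terms with $k\le K$ contribute at most
\[\frac9n\sum_{k\ge0}\frac{k^2(2e^3)^k}{k!}=O(1/n).\]
If $S\sub M$ has more than $K$ edges, then applying the lemma to $K$ of them gives $\Pr(S\sub R)\le(e^2/n)^K$. Since $\sum_k2^k\binom nk=3^n$, the terms with $k>K$ contribute at most
\[3^n\left(\frac{e^2}{n}\right)^K+\sum_{k>K}\frac{2^k}{k!}=e^{-\Omega(n\log n)}.\qedhere\]
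\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}\label{sec:induction}

\begin{proof}
If $a=b$ then $H-u$ and $H-v$ are isomorphic, so we assume $a>b$ and use induction on $b$. Let $A$ and $B$ be the parts containing $u$ and $v$, and let $C=V(H)\setminus(A\cup B)$. Fix $u'\in A\setminus\{u\}$ and put
\[\eps=\frac{a-b}{h-a},\qquad H'=H-u-v,\qquad T=\sum_{x\in C}\PM(H'-x),\qquad p=\PM(H'-u').\]
If $b>1$, let $q=\PM(H'-v')$ for some $v'\in B\setminus\{v\}$. If $b=1$, let $q=p$. In either case
\begin{equation}\label{eq:hyp}
0\le p-q\le\eps q.
\end{equation}
For $b=1$ this is trivial. For $b>1$ it is the inductive hypothesis applied to $H',u',v'$, because passing to $H'$ lowers each of $a,b,h$ by one and so does not change $\eps$.

Next we show that
\begin{equation}\label{eq:move}
(h-a)p\le T.
\end{equation}
A perfect matching $P$ of $H'-u'$ has $h-2$ edges, of which exactly $a-2$ meet $A$. Each of the other $h-a$ edges has an end in $C$, since $B$ spans no edge. So there are at least $(h-a)p$ pairs $(P,x)$ with $x\in C$ and $P(x)\notin A$. Given such a pair, replacing the edge $xP(x)$ by $u'P(x)$ produces a perfect matching $Q$ of $H'-x$. The pair $(Q,x)$ determines $P$, and there are at most $T$ pairs $(Q,x)$. This proves \eqref{eq:move}.

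Finally, sorting the perfect matchings of $H-u$ by the partner of $v$, and those of $H-v$ by the partner of $u$, gives
\[\PM(H-u)=T+(a-1)p,\qquad \PM(H-v)=T+(b-1)q.\]
Therefore
\[\PM(H-u)-\PM(H-v)=(a-b)p+(b-1)(p-q).\]
By \eqref{eq:hyp} and \eqref{eq:move}, this is nonnegative and at most $\eps T+\eps(b-1)q=\eps\,\PM(H-v)$.
\end{proof}

\section{Further Directions}

Spiro and Surya also proved that $X$ tends to $\Po(1/2)$ when $G$ is any graph with $2n$ vertices and minimum degree $2n-t$, where $t=o(n)$ \cite[Theorem~1.3]{SS}. Our argument gives this as well, and here no induction is required. Let $H$ be obtained from $G$ by deleting a fixed odd number of vertices. Given distinct $u,v\in V(H)$, let $H'=H-u-v$, let $C$ be the set of common neighbors of $u$ and $v$ in $H$, and define $T$ as before. Choose $u'\in V(H')$ to maximize $p=\PM(H'-u')$. Sorting by partners shows that both $\PM(H-u)$ and $\PM(H-v)$ lie between $T$ and $T+tp$. In a perfect matching $P$ of $H'-u'$, all but at most $3t$ vertices $x$ lie in $C$ and have $P(x)$ adjacent to $u'$, so the injection used for \eqref{eq:move} gives $(2n-o(n))p\le T$. Thus $\PM(H-u)=(1+o(1))\PM(H-v)$, uniformly in $u,v$ and the deleted vertices. Now \eqref{eq:step} gives $\Pr(S\sub R)\sim(2n)^{-k}$ uniformly over $S\sub M$ of fixed size $k$, and the method of moments applies.

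Two questions remain. First, we do not know whether the rate in Theorem~\ref{thm:rate} is best possible. Symmetry gives $\E X=\lambda$ exactly, and for $K_{2n}$ one computes
\[\E[X(X-1)]=\frac{n(n-1)}{(2n-1)(2n-3)}=\lambda^2\left(1+\frac{1}{2n^2-3n}\right).\]
Is the distance $O(n^{-2})$ for all $r$ and $M$? Second, our induction uses the fact that vertices in the same part are interchangeable, so it does not recover the theorem of Granet and Joos for robust expanders. It would be interesting to find a substitute for Proposition~\ref{prop:compare} in that setting.

\end{document}
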